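\documentclass[10pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\HH}{\mathcal H}
\newcommand{\one}{\mathbf 1}
\newcommand{\ap}[1]{\langle #1\rangle}

\title{Optimal energy inequalities for nonlocal diffusion problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the best lower bound for the $L^p$ dissipation of the operator
\[
Lu(x)=\int_{\R^N}J(x-y)\,(u(y)-u(x))\,dy
\]
in terms of $\|u\|_1$ and $\|u\|_p$. For $p=2$ we determine it exactly for every radially nonincreasing L\'evy kernel, in terms of the second Dirichlet eigenvalue and eigenfunction of $-L$ in balls. This gives the optimal $L^2$ form of an inequality of Ca\~nizo and Molino, and the sharp constant and all extremals of the fractional Nash inequality. For all $1<p<\infty$ and all kernels we prove an explicit inequality. It is within a factor $48p$ of the best one valid for all kernels with the same distribution function. We also find the exact constants in the limits of small and large concentration. Finally, we obtain the decay rate of an inhomogeneous dispersal model in every dimension, by settling an open question on its equilibria.
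\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the functional inequalities behind the energy method for
\begin{equation}\label{eq}
\partial_tu(t,x)=\int_{\R^N}J(x-y)\big(u(t,y)-u(t,x)\big)\,dy,\qquad u(0,\cdot)=u_0,
\end{equation}
and for related equations which are not of convolution type. Throughout, $N\ge1$, $1<p<\infty$, $p'=p/(p-1)$ and $\phi(s)=|s|^{p-2}s$. When $J\ge0$ is even, solutions satisfy $\frac{d}{dt}\|u\|_p^p=-\D_p^J(u)$, where
\[
\D_p^J(u):=\frac p2\iint J(x-y)\big(u(x)-u(y)\big)\big(\phi(u(x))-\phi(u(y))\big)\,dx\,dy .
\]
Since $\|u\|_1$ does not increase, a lower bound for $\D_p^J(u)$ in terms of $\|u\|_1$ and $\|u\|_p$ yields a rate of decay. For a real function $0\neq u\in L^1\cap L^p$ we call
\[
m_p(u):=\big(\|u\|_p/\|u\|_1\big)^{p'}
\]
its \emph{concentration}; thus $m_p(\one_E)=1/|E|$. The best possible lower bound is described by the \emph{profile}
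\[
\Phi_p^J(m):=\inf\big\{\D_p^J(u)/\|u\|_p^p:\ m_p(u)\ge m\big\},\qquad m>0 .
\]
In this notation, the main theorem of Ca\~nizo and Molino \cite[Theorem 1.1]{CM} states that if $p\ge2$ and $J\ge r$ on the ball $B_R$, then
\begin{equation}\label{CM}
\Phi_p^J(m)\ge C(N,p)\,rR^N\min\{1,R^2m^{2/N}\}.
\end{equation}

For the heat equation the dissipation is $\frac4{p'}\|\nabla v\|_2^2$ with $v=|u|^{p/2}$. The corresponding profile is $\frac4{p'}G_{N,p}\,m^{2/N}$, where $G_{N,p}$ is the best constant in the Gagliardo--Nirenberg inequality
\begin{equation}\label{GN}
\|\nabla v\|_2^2\ge G_{N,p}\,\|v\|_2^{2+2\gamma}\,\|v\|_{2/p}^{-2\gamma},\qquad \gamma:=\frac2{N(p-1)} .
\end{equation}
For $p=2$ this is Nash's inequality, whose best constant was found by Carlen and Loss \cite{CL} from a radial Neumann eigenvalue problem in a ball. We look for nonlocal results of the same precision. Because \eqref{eq} has in general no scaling invariance, the unknown is now a whole function of $m$.

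\medskip\noindent\textbf{Main results.}
We only need the usual L\'evy condition. The kernel may be singular, and it may vanish near the origin.

\begin{hypothesis}\label{H}
The function $J\ge0$ is measurable, is not zero almost everywhere, and satisfies $\int\min\{1,|z|^2\}J(z)\,dz<\infty$.
\end{hypothesis}

We write $\kappa:=\int J\in(0,\infty]$ and $V(t):=|\{J>t\}|$, and we denote by $f^*$ the symmetric decreasing rearrangement of $|f|$. The kernel $J^*$ also satisfies Hypothesis \ref{H}, since the weight in it is radially nondecreasing.

\begin{theorem}[Explicit $L^p$ energy inequality]\label{A}
Let $J$ satisfy Hypothesis \ref{H}, let $1<p<\infty$, and set
\[
\Psi_p^J(m):=p\int_0^\infty V(t)\bigg[1-\Big(1+\frac{(mV(t))^{2/N}}p\Big)^{-\frac N{2p'}}\bigg]dt .
\]
Then for all $m>0$
\begin{equation}\label{eqA}
\Phi_p^J(m)\ \ge\ \Phi_p^{J^*}(m)\ \ge\ \Psi_p^J(m)\ \ge\ \frac1{48p}\,\Phi_p^{J^*}(m).
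\end{equation}
In particular, $\D_p^J(u)\ge\|u\|_p^p\,\Psi_p^J(m_p(u))$ for all $0\ne u\in L^1\cap L^p$.
\end{theorem}

If $J\ge r$ on $B_R$, then $V\ge|B_R|$ on $(0,r)$. Since $1-(1+x)^{-\theta}\ge\min\{1,\theta\}\frac x{1+x}$, we recover \eqref{CM}, for every $p>1$ and with an explicit constant. The factor $48p$ does not depend on $N$, $J$ or $m$, and its linear growth in $p$ cannot be avoided (Remark \ref{flat}).

For $p=2$ we compute $\Phi_2^{J^*}$ exactly. Set
\[
\E(u):=\tfrac12\D_2^J(u)=\frac12\iint J(x-y)(u(x)-u(y))^2\,dx\,dy,
\]
and write $\E(u,v)$ for the associated bilinear form. Let $\HH:=\{u\in L^2:\E(u)<\infty\}$, and let $\HH_\rho$ be the subspace of functions vanishing outside $B_\rho$. An \emph{eigenfunction} in $B_\rho$ with eigenvalue $\lambda$ is a nonzero $v\in\HH_\rho$ such that $\E(v,w)=\lambda\ap{v,w}$ for all $w\in\HH_\rho$. The second Dirichlet eigenvalue is
\[
\lambda_2(\rho):=\inf_{W\subset\HH_\rho,\ \dim W=2}\ \max_{0\ne v\in W}\ \E(v)/\|v\|_2^2 .
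\]
Finally, let $2\rho_0\ge0$ be the radius of the largest centred ball on which $J$ is almost everywhere constant.

\begin{theorem}[Optimal $L^2$ energy inequality]\label{B}
Let $J$ be radially nonincreasing and satisfy Hypothesis \ref{H}.
\begin{enumerate}
\item[(i)] The function $\lambda_2$ is a decreasing bijection from $(\rho_0,\infty)$ onto $(0,\kappa)$. For $\rho>\rho_0$, the value $\lambda_2(\rho)$ has an eigenfunction of the form $\frac{x_1}{|x|}h_\rho(|x|)$ with $h_\rho\ge0$. Up to a constant factor, it has no other eigenfunction of the form $\frac{x_1}{|x|}h(|x|)$.
\item[(ii)] Normalise $h_\rho$ so that $U_\rho(x):=\int_{|x|}^\infty h_\rho(s)\,ds$ has integral one, and let
\[
\beta(\rho):=\lambda_2(\rho)\|U_\rho\|_2^2-\E(U_\rho).
\]
Then $0<\beta(\rho)\le\lambda_2(\rho)/|B_\rho|$, and
\begin{equation}\label{eqB}
\E(u)\ge\lambda_2(\rho)\|u\|_2^2-\beta(\rho)\|u\|_1^2\qquad\text{for all }u\in L^1\cap L^2(\R^N).
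\end{equation}
Multiples of translates of $U_\rho$ give equality. Conversely, equality implies that $u^*$ is a multiple of $U_\rho$. If $J$ is strictly decreasing, it implies that $u$ is a multiple of a translate of $U_\rho$.
\item[(iii)] For every $m>0$ the infimum defining $\Phi_2^J(m)$ is attained, and
\begin{equation}\label{profile}
\Phi_2^J(m)=2\sup_{\rho>\rho_0}\Big(\lambda_2(\rho)-\frac{\beta(\rho)}m\Big).
\end{equation}
\end{enumerate}
\end{theorem}

The choice $J=r\one_{B_R}$ gives the best $L^2$ inequality that holds under the hypothesis of \cite{CM}; see Remark \ref{example} for a computation. For a general kernel, applying \eqref{profile} to $J^*$ gives the best bound that depends only on $V$. Note also that (ii) contains the simpler inequality
\[
\|u\|_2^2\le\frac{\E(u)}{\lambda_2(\rho)}+\frac{\|u\|_1^2}{|B_\rho|}.
\]
Homogeneous kernels lead to the fractional counterpart of the Carlen--Loss theorem.

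\begin{corollary}[Sharp fractional Nash inequality]\label{frac}
Let $0<s<1$ and $a=2s/N$. Let $\lambda=\lambda_2(1)$, $\beta=\beta(1)$ and $U_1$ be given by Theorem \ref{B} for $\E(u)=\|(-\Delta)^{s/2}u\|_2^2$. Then for all $0\ne u\in H^s\cap L^1$
\[
\|(-\Delta)^{s/2}u\|_2^2\ \ge\ \frac{a^a}{(1+a)^{1+a}}\,\frac{\lambda^{1+a}}{\beta^a}\ \|u\|_2^{2+2a}\,\|u\|_1^{-2a}.
\]
Equality holds if and only if $u(x)=c\,U_1((x-x_0)/\rho)$ with $c\neq0$, $x_0\in\R^N$, $\rho>0$.
\end{corollary}

For every $p$, and without any symmetry of $J$, we identify the exact constants in the two regimes of \eqref{CM}.

\begin{theorem}\label{C}
Let $J$ satisfy Hypothesis \ref{H} and let $1<p<\infty$. Then
\[
\lim_{m\to\infty}\Phi_p^J(m)=p\kappa,\qquad
\lim_{m\to0}\frac{\Phi_p^J(m)}{m^{2/N}}=\frac4{p'}(\det A)^{1/N}G_{N,p},
\]
where $A:=\frac12\int z\otimes z\,J(z)\,dz$. If $\int|z|^2J=\infty$, the second limit is $+\infty$.
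\end{theorem}

At intermediate values of $m$ we have no general exact formula when $p\ne2$, or when $J$ is not radially nonincreasing. By Theorem \ref{C}, a formula for $p\neq2$ would also determine $G_{N,p}$, for which we know of no closed expression when $N\ge2$.

These inequalities translate into decay estimates.

\begin{theorem}\label{decay}
Let $J\in L^1$ be even and satisfy Hypothesis \ref{H}. Let $u$ solve \eqref{eq} with $0\ne u_0\in L^1\cap L^p$, and set $\mu(t):=(\|u(t)\|_p/\|u_0\|_1)^{p'}$. Then
\[
\int_{\mu(t)}^{\mu(0)}\frac{dm}{m\,\Phi_p^J(m)}\ge\frac t{p-1}\qquad\text{for all }t\ge0.
\]
If $\int|z|^2J<\infty$, then $\limsup_{t\to\infty}t\,\mu(t)^{2/N}\le Np\big/\big(8(\det A)^{1/N}G_{N,p}\big)$.
\end{theorem}

A version for kernels $K(x,y)$ is given in Section \ref{general}. In \cite{CM} the motivating example is the dispersal model of \cite{CCEM},
\begin{equation}\label{disp}
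\partial_tu(t,x)=\int_{\R^N}J\Big(\frac{x-y}{g(y)}\Big)\frac{u(t,y)}{g(y)^N}\,dy-u(t,x).
\end{equation}
It is treated there only for $N=1$, because the method requires an equilibrium bounded above and below. The existence of one for $N>1$ is stated as an open problem in \cite[Remark 4.4]{CM}. We show that it exists.

\begin{theorem}\label{thmdisp}
Let $J\ge0$ be bounded, compactly supported and bounded below by a positive constant near $0$, with $\int J=1$ and $\int zJ(z)\,dz=0$. Let $g$ be measurable, with $1/M\le g\le M$. Then \eqref{disp} has an equilibrium $u_\infty$ with $1/b\le u_\infty\le b$, where $b=b(N,J,M)$. Moreover, for $1<p<\infty$ and $u_0\in L^1\cap L^p$,
\[
\|u(t)\|_p^p\le C(1+t)^{-N(p-1)/2}\qquad\text{for all }t\ge0,
\]
where $C$ depends only on $N$, $J$, $M$, $p$, $\|u_0\|_1$ and $\|u_0\|_p$.
\end{theorem}

\medskip\noindent\textbf{The diffusive scaling.}
For $J_\varepsilon(z):=\varepsilon^{-N-2}J(z/\varepsilon)$, a change of variables gives $\Phi_p^{J_\varepsilon}(m)=\varepsilon^{-2}\Phi_p^J(\varepsilon^Nm)$. When $A$ is the identity, Theorem \ref{C} therefore says that
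\[
\Phi_p^{J_\varepsilon}(m)\to\frac4{p'}G_{N,p}\,m^{2/N}\qquad\text{as }\varepsilon\to0 .
\]
Inequality \eqref{CM} has the correct order in this limit. The optimal inequality converges to that of the heat equation together with its constant.

\medskip\noindent\textbf{Comparison with earlier work.}
Modified Nash inequalities for nonlocal forms appear in \cite{CKS,IR,BP,CM}, with non-sharp constants. Br\"andle and de Pablo \cite{BP} allow singular and heavy-tailed radial kernels and obtain decay for all $p>1$, so the decay exponents for \eqref{eq} are not new. In the local case, other proofs of the Carlen--Loss theorem are given in \cite{CLi,BDS}.

For integrable $J$, the variational problem behind \eqref{eqB} is that of an aggregation energy with quadratic diffusion, and the work closest to Theorem \ref{B} comes from that subject. For smooth, bounded, strictly decreasing kernels, Burger, Di Francesco and Franek \cite{BDF} (for $N=1$) and Kaib \cite{Ka} (for all $N$) showed that the minimiser is unique and compactly supported. They applied the Krein--Rutman theorem to its derivative, and the idea that this derivative solves a linear eigenvalue problem is theirs. Uniqueness for more general energies, including fractional seminorms, is obtained by a convexity method in \cite{DYY,DV}. In dimension one, de Dios Pont and Madrid \cite{DM} proved that a related autocorrelation inequality has compactly supported extremals. They computed its constant numerically, dropping the sign constraint on the support as we do in Lemma \ref{key}. Antisymmetry of second eigenfunctions in a ball is known for the fractional Laplacian \cite{FFTW,BBDG} and for a class of complete Bernstein functions of $-\Delta$ \cite{KW}. Our proofs do not rely on these results.

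Lemma \ref{young} is a R\'enyi entropy power inequality. We derive it from the sharp Young inequality by the method of Lieb \cite{Li} and Bobkov and Chistyakov \cite{BC}; see also \cite{RS}, and see \cite{To} for the link between entropy powers and the local Nash inequality. Theorem \ref{C} is a nonlocal-to-local limit in the spirit of \cite{BBM}. The periodic approximation used for Theorem \ref{thmdisp} is familiar from balanced random walks \cite{La}.

To our knowledge, the following points are new:
\begin{enumerate}
\item The exact $L^2$ profile for all radially nonincreasing L\'evy kernels, and its expression through $\lambda_2$. Both $r\one_{B_R}$ and $|z|^{-N-2s}$ lie outside the setting of \cite{BDF,Ka}.
\item The resulting sharp constant in the fractional Nash inequality.
\item The dimension-free two-sided estimate \eqref{eqA}, and the exact asymptotics of the profile for all $p$.
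\item The equilibrium and the decay rate for \eqref{disp} when $N\ge2$.
\end{enumerate}

Theorems \ref{A} and \ref{C} are proved in Section \ref{s2}, and Theorem \ref{B} and its corollary in Section \ref{s3}. Section \ref{s4} deals with the evolution equations.

\section{Energy inequalities for arbitrary kernels}\label{s2}

We use two classical results. The first is Riesz's inequality $\ap{f,k*g}\le\ap{f^*,k^**g^*}$ for $f,g,k\ge0$. If $k$ is radial and strictly decreasing, and both sides are finite and nonzero, then equality forces $f$ and $g$ to be translates of $f^*$ and $g^*$ by the same vector \cite[Theorems 3.7 and 3.9]{LL}. The second is the sharp Young inequality \cite{Be,BL}: if $1<p,q,r<\infty$ and $1/q'+1/r'=1/p'$, then
\begin{equation}\label{Y}
\|f*g\|_p\le\Big(\frac{C_qC_r}{C_p}\Big)^N\|f\|_q\|g\|_r,\qquad C_s^2:=\frac{s^{1/s}}{(s')^{1/s'}} .
\end{equation}

The level sets $E_t:=\{J>t\}$, $t>0$, have finite measure. By Tonelli's theorem and by expanding the product,
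\begin{equation}\label{layer}
\begin{aligned}
\D_p^J(u)&=\int_0^\infty\D_p^{\one_{E_t}}(u)\,dt,\\
\D_p^{\one_E}(u)&=p|E|\,\|u\|_p^p-\frac p2\ap{\phi(u),(\one_E+\one_{-E})*u}.
\end{aligned}
\end{equation}
Riesz's inequality then gives
\begin{equation}\label{rearr}
\D_p^J(u)\ge\D_p^J(|u|)\ge\D_p^{J^*}(u^*).
\end{equation}
In this section we write $\theta:=N/(2p')$.

\begin{lemma}\label{young}
Let $0<|E|<\infty$ and $0\ne u\in L^1\cap L^p$, and set $x:=(m_p(u)|E|)^{2/N}/p$. Then
\[
\|\one_E*u\|_p\le(1+x)^{-\theta}\,|E|\,\|u\|_p .
\]
\end{lemma}

\begin{proof}
Let $\epsilon=1/p'$. For $0<t<1$ define $q,r$ by $1/r'=t\epsilon$ and $1/q'=(1-t)\epsilon$. With $\eta(s):=(1-s)\log(1-s)$ we have
\[
2\log\frac{C_qC_r}{C_p}=\epsilon\big[t\log t+(1-t)\log(1-t)\big]-\big[\eta(t\epsilon)+\eta(\epsilon-t\epsilon)-\eta(\epsilon)\big].
\]
The function $\eta$ is convex, with $\eta(0)=0$, $\eta'(0)=-1$ and $\eta'(\epsilon)=\log p-1$. The last bracket is therefore at least $t\epsilon(\eta'(0)-\eta'(\epsilon))=-t\epsilon\log p$, and
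\[
(C_qC_r/C_p)^N\le\big((pt)^t(1-t)^{1-t}\big)^\theta .
\]
Moreover $\|\one_E\|_r=|E|^{1-t\epsilon}$ and $\|u\|_q\le\|u\|_1^t\|u\|_p^{1-t}=\|u\|_p\,m_p(u)^{-t\epsilon}$. Hence \eqref{Y} gives
\[
\|\one_E*u\|_p\le|E|\,\|u\|_p\big((t/x)^t(1-t)^{1-t}\big)^\theta .
\]
Now take $t=x/(1+x)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
The first inequality in \eqref{eqA} follows from \eqref{rearr}. The second follows from \eqref{layer}, H\"older's inequality and Lemma \ref{young}, because $J$ and $J^*$ have the same function $V$.

For the third we use the test function
\[
u(y)=(1+a|y|^2)^{-(N+2)},\qquad a:=4(m|B_1|)^{2/N}.
\]
The formula $\int(1+|y|^2)^{-s}dy=\pi^{N/2}\Gamma(s-\frac N2)/\Gamma(s)$ gives
\[
\int u^{1/2}=a^{-N/2}|B_1|,\qquad\int u=c_Na^{-N/2}|B_1|,\qquad c_N=\frac{\Gamma(\frac N2+1)\Gamma(\frac N2+2)}{\Gamma(N+2)} .
\]
Since $c_1=3\pi/16$, $c_2=1/3$ and $c_{N+2}/c_N=\frac{N+4}{4(N+3)}$, we have $c_N\ge2^{-N}$. Let $\bar u=u/\|u\|_1$. Then $m_p(u)$ is the power mean of order $p-1$ of $\bar u$ for the probability measure $\bar u\,dy$. It dominates the mean of order $-1/2$, so
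\[
m_p(u)\ge\frac{\int u}{(\int u^{1/2})^2}\ge\frac{(a/4)^{N/2}}{|B_1|}=m .
\]

Let $\mathbb E$ denote the average with respect to $u^p\,dy/\|u\|_p^p$, and set
\[
W_z(y):=\frac{1+a|y+z|^2}{1+a|y|^2}.
\]
As $u$ is even, $\mathbb EW_z\le1+a|z|^2$. We can write the following overlap in two ways:
\[
I(z):=\|u\|_p^{-p}\int u(y)^{p-1}u(y+z)\,dy=\mathbb E\,W_z^{-(N+2)}=\mathbb E\,W_{-z}^{-(N+2)(p-1)} .
\]
Because $(N+2)\min\{1,p-1\}\le6N/p'=12\theta$, Jensen's inequality gives $I(z)\ge(1+a|z|^2)^{-12\theta}$.

For a ball $B_R$ let $x=(m|B_R|)^{2/N}/p$, so that $aR^2=4px$. Then
\begin{align*}
\frac{\D_p^{\one_{B_R}}(u)}{\|u\|_p^p}=p\int_{B_R}(1-I)
&\le p|B_R|\big[1-(1+4px)^{-12\theta}\big]\\
&\le48p\cdot p|B_R|\big[1-(1+x)^{-\theta}\big].
\end{align*}
The last step holds because $1-(1+x)^{-\theta}$ is concave in each of $x$ and $\theta$, and vanishes when either of them does. The function $u$ does not depend on $R$, so we conclude by integrating over the level sets of $J^*$.
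\end{proof}

\begin{remark}\label{flat}
Let $J=\one_{B_R}$ and $p\ge2$. Then
\[
\ap{\phi(u),J*u}\le\|u\|_1\|u\|_{p-1}^{p-1}\le\|u\|_p^p/m_p(u),
\]
with equality for the indicator function of a ball of radius at most $R/2$. Hence $\Phi_p^J(m)=p(|B_R|-1/m)$ for $m\ge1/|B_{R/2}|$. At $m=1/|B_{R/2}|$ this is at least $p|B_R|/2$, whereas $\Psi_p^J(m)\le2N|B_R|$. So the factor in \eqref{eqA} must grow linearly in $p$.
\end{remark}

From now on we also use the unitary Fourier transform, for which
\[
\E(u)=\int\psi(\xi)|\hat u(\xi)|^2\,d\xi,\qquad\psi(\xi):=\int(1-\cos z\cdot\xi)J(z)\,dz .
\]
The symbol $\psi$ is continuous and satisfies
\begin{equation}\label{psi}
\psi(0)=0,\qquad0<\psi(\xi)\le C(1+|\xi|^2)\ \text{ for }\xi\ne0,\qquad\liminf_{|\xi|\to\infty}\psi(\xi)\ge\kappa .
\end{equation}
The last property is the Riemann--Lebesgue lemma applied to integrable truncations of $J$.

\begin{proof}[Proof of Theorem \ref{C}]
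For $u\ge0$ we have $\D_p^J(u)\le p\kappa\|u\|_p^p$, while $\Psi_p^J(m)\to p\kappa$ as $m\to\infty$ by monotone convergence. This proves the first limit.

For the second we may assume that $\int|z|^2J<\infty$. Otherwise we apply the result to $J\one_{B_n}\le J$: the corresponding matrices increase, are eventually positive definite and have unbounded trace, so their determinants tend to infinity. The profile is invariant under linear changes of variables of determinant one, and $\Phi_p^{cJ}=c\,\Phi_p^J$. We may thus assume that $A$ is the identity. Write $q=2/p$ and $G=G_{N,p}$.

\smallskip\noindent\emph{Upper bound.}
Let $v=\chi+\delta e^{-|x|^2}$ with $0\le\chi\in C_c^\infty$, $\chi\neq0$ and $\delta>0$. Then $u=v^{2/p}$ and $u^{p-1}$ are Schwartz functions. For $u_\varepsilon=u(\varepsilon\,\cdot)$ we have $m_p(u_\varepsilon)=\varepsilon^Nm_p(u)$. Dominated convergence in $z=x-y$, with majorant $C|z|^2J(z)$, gives
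\[
\frac{\D_p^J(u_\varepsilon)}{\varepsilon^2\|u_\varepsilon\|_p^p}\to\frac{p\int\nabla u\cdot\nabla u^{p-1}}{\|u\|_p^p}=\frac4{p'}\frac{\|\nabla v\|_2^2}{\|v\|_2^2}\qquad\text{as }\varepsilon\to0 .
\]
Since $m_p(u)^{2/N}=(\|v\|_2/\|v\|_q)^{2\gamma}$, it follows that
\[
\limsup_{m\to0}m^{-2/N}\Phi_p^J(m)\le\frac4{p'}\|\nabla v\|_2^2\,\|v\|_2^{-2-2\gamma}\|v\|_q^{2\gamma}.
\]
Let $\delta\to0$ and take the infimum over $\chi$. This yields $4G/p'$, since taking absolute values, cutting off and mollifying shows that such $\chi$ suffice in \eqref{GN}.

\smallskip\noindent\emph{Lower bound.}
Let $\|u\|_p=1$ and $m_p(u)\ge m=\varepsilon^N$, and put $v=|u|^{p/2}$. The Stroock--Varopoulos inequality
\[
(s-t)(\phi(s)-\phi(t))\ge\frac4{pp'}\big(|s|^{p/2}-|t|^{p/2}\big)^2,
\]
which is a case of the Cauchy--Schwarz inequality, gives $\D_p^J(u)\ge\frac4{p'}\E(v)$. We must show that $Y:=\varepsilon^{-2}\E(v)\ge G-o(1)$ as $\varepsilon\to0$, uniformly in $u$. We may assume that $Y\le G$.

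Fix $\delta,\tau\in(0,1)$. Since $\psi(\xi)/|\xi|^2\to1$ as $\xi\to0$, \eqref{psi} gives $\psi\ge\min\{(1-\delta)|\xi|^2,c_\delta\}$ for some $c_\delta>0$. The function $w=\varepsilon^{-N/2}v(\cdot/\varepsilon)$ satisfies $\|w\|_2=1$, $\|w\|_q\le1$ and
\[
Y\ge\int\min\{(1-\delta)|\xi|^2,\ c_\delta\varepsilon^{-2}\}\,|\hat w|^2\,d\xi .
\]
Split $w=w_1+w_2$ in Fourier space according to which term attains the minimum. Both parts are real, and
\[
(1-\delta)\|\nabla w_1\|_2^2\le Y,\qquad\|w_2\|_2^2\le G\varepsilon^2/c_\delta=o(1).
\]
Let $f=(w_1-\tau)_+\in H^1$. On the one hand,
\[
\|f\|_2\ge\|w\|_2-\|\min\{w,\tau\}\|_2-\|w_2\|_2\ge1-\tau^{1-q/2}-o(1).
\]
On the other hand, $f\le w+(|w_2|-\tau)_+$ and $\int(|w_2|-\tau)_+^q\le\tau^{q-2}\|w_2\|_2^2$. As $\|\cdot\|_q^{\min\{1,q\}}$ is subadditive, $\|f\|_q\le1+o(1)$. Applying \eqref{GN} to $f$ we obtain
\[
Y\ge(1-\delta)\,G\,(1-\tau^{1-q/2})^{2+2\gamma}-o(1).
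\]
Since $\delta$ and $\tau$ are arbitrary, the proof is complete.
\end{proof}

\section{Energy inequalities with optimal constants}\label{s3}

In this section $J$ is radially nonincreasing and satisfies Hypothesis \ref{H}. We write $\E_\lambda(u,v):=\E(u,v)-\lambda\ap{u,v}$ and $\E_\lambda(u):=\E_\lambda(u,u)$. The embedding of $\HH_\rho$ in $L^2$ need not be compact, and the following lemma is used in place of compactness.

\begin{lemma}\label{lsc}
Let $0\le\lambda<\kappa$, $u_n\in\HH$ and $u\in L^2$, with $\hat u_n\to\hat u$ in $L^2_{\rm loc}$. Then $\E_\lambda(u)\le\liminf\E_\lambda(u_n)$. If $\E_\lambda(u_n)\to\E_\lambda(u)<\infty$, then $u_n\to u$ in $L^2$.
\end{lemma}

\begin{proof}
By \eqref{psi} there is $c>0$ such that $\psi-\lambda\ge c$ outside $B_T$ for all large $T$. The integrals of $(\psi-\lambda)|\hat u_n|^2$ over $B_T$ converge, and those over the complement are nonnegative. Letting $T\to\infty$ gives the first claim. Under the additional assumption,
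\[
c\limsup_n\int_{|\xi|>T}|\hat u_n|^2\le\int_{|\xi|>T}(\psi-\lambda)|\hat u|^2 .
\]
The right-hand side tends to $0$ as $T\to\infty$, which gives the second claim.
\end{proof}

We first study an auxiliary eigenvalue, which will turn out to be $\lambda_2$. Set
\begin{gather*}
\Lambda(\rho):=\inf\Big\{\E(v):\ v\in\HH_\rho,\ \int v=0,\ \|v\|_2=1\Big\},\\
Z_\rho:=\Big\{v\in\HH_\rho:\ \int v=0,\ \E_{\Lambda(\rho)}(v)=0\Big\}.
\end{gather*}
The set $Z_\rho$ is the null space of a nonnegative quadratic form, so it is a vector space.

\begin{lemma}\label{mono}
If $\Lambda(\rho)<\kappa$, then $\Lambda(\rho)>0$, and $\Lambda(\rho')>\Lambda(\rho)$ for all $\rho'<\rho$.
\end{lemma}

\begin{proof}
Let $\lambda=\Lambda(\rho)$. Any minimising sequence has a subsequence $v_n$ converging weakly in $L^2(B_\rho)$ to some $v$ with $\int v=0$, and then $\hat v_n\to\hat v$ pointwise and boundedly. Lemma \ref{lsc} gives $\E_\lambda(v)\le0$. Hence $\E_\lambda(v)=0$, and the same lemma gives $v_n\to v$ in $L^2$. So the infimum is attained, and it is positive because $\psi>0$ almost everywhere. Also, the unit sphere of $Z_\rho$ is compact, so $\dim Z_\rho<\infty$.

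Clearly $\Lambda(\rho')\ge\lambda$. If equality held, there would be a nonzero $v\in Z_{\rho'}$, and all its small translates would lie in $Z_\rho$. These translates are linearly independent, since $\hat v\ne0$ on an open set and distinct exponentials are independent there. This contradicts $\dim Z_\rho<\infty$.
\end{proof}

\begin{lemma}\label{odd}
We have $\Lambda(\rho)<\kappa$ if and only if $\rho>\rho_0$. In that case, the functions of the form $\frac{x_1}{|x|}h(|x|)$ in $Z_\rho$ make up a space of dimension at most one.
\end{lemma}

\begin{proof}
If $\rho\le\rho_0$, then $\kappa<\infty$, and $\ap{v,J*v}=0$ for every $v\in\HH_\rho$ with zero mean. Hence $\Lambda(\rho)=\kappa$.

Let $\rho>\rho_0$. Let $\Pi=\{x_1>0\}$, let $\bar y$ be the reflection of $y$ in $\partial\Pi$, and set
\[
k(x,y):=J(x-y)-J(x-\bar y)\ge0\qquad\text{for }x,y\in\Pi .
\]
There are radii $0<t_1<t_2<2\rho$ at which $J$ takes different values. Therefore $k(x,y)>0$ when $x$ and $y$ are both close to $\rho e_1$. If $\kappa<\infty$, the function $v=\operatorname{sgn}(x_1)\one_{B_\rho}$ satisfies
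\[
\kappa\|v\|_2^2-\E(v)=2\iint_{(\Pi\cap B_\rho)^2}k>0,
\]
so $\Lambda(\rho)<\kappa$. If $\kappa=\infty$, this holds because $C_c^\infty(B_\rho)\subset\HH_\rho$.

For any $v$ which is odd in $x_1$ we have
\[
\E(v)=\iint_{\Pi\times\Pi}\Big[k(x,y)(v(x)-v(y))^2+4J(x-\bar y)\,v(x)^2\Big]dx\,dy .
\]
Let $v=\frac{x_1}{|x|}h(|x|)\in Z_\rho$, $v^\pm=\frac{x_1}{|x|}h_\pm(|x|)$ and $\lambda=\Lambda(\rho)$. The formula shows that $v^\pm\in\HH_\rho$ and
\[
0=\E_\lambda(v)=\E_\lambda(v^+)+\E_\lambda(v^-)+4\iint_{\Pi\times\Pi}k(x,y)\,v^+(x)\,v^-(y)\,dx\,dy .
\]
Odd functions have zero mean, so all three terms are nonnegative and must vanish. In particular $v^\pm\in Z_\rho$.

Suppose that both are nonzero. By Lemma \ref{mono}, neither is supported in a smaller ball. Then both are positive on sets of positive measure in every neighbourhood of $\rho e_1$, and the double integral is positive, a contradiction. Thus $h$ has constant sign. The linear functional $v\mapsto\int x_1v$ is therefore injective on the space in question.
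\end{proof}

We turn to the problem in the whole space. For $0<\lambda<\kappa$ let
\begin{equation}\label{blam}
b_\lambda:=\sup\{-\E_\lambda(u):\ u\in\HH\cap L^1,\ \|u\|_1\le1\}.
\end{equation}
Schwartz functions with $\hat u$ supported near $0$ show that $b_\lambda>0$. Since $|\hat u|^2\le(2\pi)^{-N}$, we also have $b_\lambda\le(2\pi)^{-N}\lambda\,|\{\psi<\lambda\}|<\infty$. If $\|u\|_1\le1$, $\E_\lambda(u)\le0$ and $\lambda<\lambda'<\kappa$, then
\begin{equation}\label{L2}
(\lambda'-\lambda)\|u\|_2^2=\E_\lambda(u)-\E_{\lambda'}(u)\le(2\pi)^{-N}\lambda'\,|\{\psi<\lambda'\}| .
\end{equation}
By \eqref{rearr}, there are maximising sequences for \eqref{blam} with $u_n=u_n^*$.

\begin{lemma}\label{exist}
Every such sequence has a subsequence converging in $L^2$ to a maximiser $U=U^*$. Every maximiser has $L^1$ norm one.
\end{lemma}

\begin{proof}
By \eqref{L2} the sequence is bounded in $L^2$, so
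\[
0\le u_n(x)\le C\min\{|x|^{-N},|x|^{-N/2}\}\in L^{3/2}.
\]
By Helly's theorem a subsequence converges almost everywhere, hence in $L^{3/2}$, to some $U=U^*\in L^2$ with $\|U\|_1\le1$. By the Hausdorff--Young inequality, $\hat u_n\to\hat U$ in $L^3$. Lemma \ref{lsc} shows first that $U$ is a maximiser, and then that $u_n\to U$ in $L^2$. The last claim follows from $b_\lambda>0$ by homogeneity.
\end{proof}

The next lemma is the main step. It reduces \eqref{blam} to a linear problem in a ball, without using any regularity of $J$.

\begin{lemma}\label{key}
Let $U=U^*$ be a maximiser of \eqref{blam}. Then, up to a null set, $\{U>0\}$ is a ball $B_\rho$ with $b_\lambda|B_\rho|\le\lambda$. Moreover
\[
\Lambda(\rho)=\lambda_2(\rho)=\lambda,
\]
$U\in H^1(\R^N)$, and $\partial_1U\in Z_\rho$ is an eigenfunction in $B_\rho$ with eigenvalue $\lambda$.
\end{lemma}

\begin{proof}
On $\HH\cap L^1$ consider the translation invariant form
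\[
Q(v,w):=\E_\lambda(v,w)+b_\lambda\int v\int w,\qquad Q(v):=Q(v,v).
\]
We have $Q(v)\ge0$ for $v\ge0$, and $Q(U)=0$. If $|v|\le CU$ for some $C$, then $U+\epsilon v\ge0$ for small $|\epsilon|$. Expanding $Q(U+\epsilon v)\ge0$ gives
\begin{equation}\label{var}
Q(U,v)=0\quad\text{and}\quad Q(v)\ge0\qquad\text{for all }v\in\HH\text{ with }|v|\le CU .
\end{equation}

\smallskip\noindent\textbf{Step 1: the support.}
Take $v=\min\{U,t\}$ in \eqref{var}. Since $\E(U,v)\ge0$ and $\int U=1$, we get $b_\lambda\int v\le\lambda\int Uv\le\lambda t$. Dividing by $t$ and letting $t\to0$ gives $b_\lambda|\{U>0\}|\le\lambda$. As $U=U^*$, this set is a ball $B_\rho$.

\smallskip\noindent\textbf{Step 2: $Q\ge0$ on $\HH_\rho$.}
The function $U$ is bounded below by a positive constant on each compact subset of $B_\rho$, so \eqref{var} applies to all $v\in C_c^\infty(B_\rho)$. It suffices to check that these functions are dense in $\HH_\rho$ for the norm $(\E(v)+\|v\|_2^2)^{1/2}$.

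The monotonicity of $J$ gives $\psi(s\xi)\le s^{-N}\psi(\xi)$ for $0<s\le1$, and we always have $\psi(2\xi)\le4\psi(\xi)$. Hence $\psi(t\xi)\le2^{N+2}\psi(\xi)$ for $1\le t\le2$, and the dilations $v\mapsto v(t\,\cdot)$ are uniformly bounded on $\HH$ for these $t$. As $t\downarrow1$ they converge strongly to the identity on the Schwartz class, which is dense in $\HH$, and therefore on all of $\HH$. Mollifications also converge in $\HH$, by dominated convergence in Fourier space. Dilating and then mollifying proves the density.

Restricting $Q$ to functions with zero mean, we conclude that $\Lambda(\rho)\ge\lambda$.

\smallskip\noindent\textbf{Step 3: the derivative of $U$.}
Let $U^t=U(\cdot+te_1)$. Since $U+U^t\ge0$, the parallelogram identity gives
\[
\E_\lambda(U-U^t)=Q(U-U^t)=2Q(U)+2Q(U^t)-Q(U+U^t)\le0 .
\]
In Fourier variables this reads
\[
\int(\psi-\lambda)_+\frac{|e^{it\xi_1}-1|^2}{t^2}|\hat U|^2\le\int(\lambda-\psi)_+\frac{|e^{it\xi_1}-1|^2}{t^2}|\hat U|^2 .
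\]
The function $(\lambda-\psi)_+$ is bounded and compactly supported. Letting $t\to0$ and using Fatou's lemma,
\[
\int(\psi-\lambda)_+\,\xi_1^2|\hat U|^2\le\int(\lambda-\psi)_+\,\xi_1^2|\hat U|^2<\infty .
\]
Since $\psi-\lambda\ge c>0$ outside a ball, we obtain $\partial_1U\in\HH$ and $\E_\lambda(\partial_1U)\le0$. By symmetry $U\in H^1$. The function $\partial_1U$ is nonzero, odd in $x_1$, and vanishes outside $B_\rho$. Together with Step 2 this gives $\Lambda(\rho)=\lambda$ and $\partial_1U\in Z_\rho$.

Thus $\partial_1U$ is a null vector of the nonnegative form $Q$ on $\HH_\rho$. It follows that $\E_\lambda(\partial_1U,w)=Q(\partial_1U,w)=0$ for all $w\in\HH_\rho$, so $\partial_1U$ is an eigenfunction.

\smallskip\noindent\textbf{Step 4: the second eigenvalue.}
Every two-dimensional subspace of $\HH_\rho$ contains a nonzero function with zero mean, so $\lambda_2(\rho)\ge\Lambda(\rho)=\lambda$. On the other hand, $\E_\lambda(U)=-b_\lambda$ and $\E_\lambda(\partial_1U,U)=\E_\lambda(\partial_1U)=0$. Hence $\E_\lambda\le0$ on the span of $U$ and $\partial_1U$, and $\lambda_2(\rho)\le\lambda$.
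\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
(i) By Lemmas \ref{mono} and \ref{odd}, $\Lambda$ is a strictly decreasing map from $(\rho_0,\infty)$ into $(0,\kappa)$. By Lemmas \ref{exist} and \ref{key}, it is onto. Fix $\rho>\rho_0$, let $\lambda=\Lambda(\rho)$, and let $U=U^*$ be any maximiser of \eqref{blam}. By injectivity, the radius given by Lemma \ref{key} is $\rho$. Hence $\lambda_2(\rho)=\Lambda(\rho)$, and $-\partial_1U=\frac{x_1}{|x|}(-U'(|x|))$ is an eigenfunction of the required form. Any other eigenfunction of this form with eigenvalue $\lambda$ lies in $Z_\rho$, so it is a multiple of $\partial_1U$ by Lemma \ref{odd}.

(ii) A radial $H^1$ function is locally absolutely continuous in $|x|>0$. Since $U$ has compact support and integral one, (i) gives $U=U_\rho$. Therefore $\beta(\rho)=b_\lambda$, and $U_\rho$ is the only symmetric decreasing maximiser. Inequality \eqref{eqB} is now the definition of $b_\lambda$, and the bound on $\beta(\rho)$ is in Lemma \ref{key}.

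If $u$ gives equality and $\|u\|_1=1$, then \eqref{rearr} shows that $u^*=U_\rho$ and $\E(u)=\E(|u|)=\E(u^*)$. Suppose that $J$ is strictly decreasing. Then $J>0$, so the first of these equalities forces $u$ to have constant sign. Write $J=J_1+J_2$ with $J_1=J/(1+J)$ and $J_2=J^2/(1+J)$. Both kernels are radially decreasing, so equality holds in \eqref{rearr} for each of them. As $J_1$ is integrable and strictly decreasing, the equality case of Riesz's inequality shows that $|u|$ is a translate of $U_\rho$.

(iii) The inequality $\ge$ in \eqref{profile} follows from \eqref{eqB}. For the converse, regard $m_2(U_\rho)=\|U_\rho\|_2^2$ as a function $n(\lambda)$ of $\lambda=\lambda_2(\rho)\in(0,\kappa)$.

This function is continuous. Indeed, $b_\lambda$ is finite and convex in $\lambda$, hence continuous. If $\lambda^{(j)}\to\lambda$, the corresponding maximisers are bounded in $L^2$ by \eqref{L2}, so they form a maximising sequence for $b_\lambda$. By Lemma \ref{exist} and uniqueness, they converge in $L^2$ to $U_\rho$.

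Taking $\lambda'=2\lambda$ in \eqref{L2} shows that $n(\lambda)\to0$ as $\lambda\to0$. Also $n(\lambda)\ge1/|B_\rho|$, and $\rho\to\rho_0$ as $\lambda\to\kappa$. So every $m<m_0:=1/|B_{\rho_0}|\in(0,\infty]$ equals $m_2(U_\rho)$ for some $\rho$. This $U_\rho$ attains the infimum and gives equality in \eqref{profile}.

It remains to consider $\rho_0>0$ and $m\ge m_0$. Let $J_0$ be the value of $J$ on $B_{2\rho_0}$. The indicator function $u$ of a ball of volume $1/m$ has $\E(u)/\|u\|_2^2=\kappa-J_0/m$. On the other hand,
\[
\beta(\rho)\le\kappa\|U_\rho\|_2^2-\E(U_\rho)=\ap{U_\rho,J*U_\rho}\le J_0 .
\]
Letting $\rho\to\rho_0$, the supremum in \eqref{profile} is at least $\kappa-J_0/m$. Hence $u$ attains the infimum and \eqref{profile} holds.
\end{proof}

\begin{proof}[Proof of Corollary \ref{frac}]
Here $J$ is a multiple of $|z|^{-N-2s}$, which is strictly decreasing, and $\rho_0=0$. By scaling, $\lambda_2(\rho)=\rho^{-2s}\lambda$, $\beta(\rho)=\rho^{-N-2s}\beta$ and $U_\rho=\rho^{-N}U_1(\cdot/\rho)$. With $t=\rho^{-N}$, the right-hand side of \eqref{eqB} is
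\[
\lambda t^a\|u\|_2^2-\beta t^{1+a}\|u\|_1^2 .
\]
It is largest at $t=a\lambda\|u\|_2^2/((1+a)\beta\|u\|_1^2)$, and its value there is the stated lower bound. Equality holds precisely when \eqref{eqB} is an equality for some $\rho$.
\end{proof}

\begin{remark}\label{example}
Let $N=1$ and $J=\one_{(-1,1)}$, so that $\kappa=2$ and $\rho_0=1/2$. For $1/2<\rho\le1$ set $\tau=2(2\rho-1)/\pi$ and
\[
U(x)=\cos\big((|x|-1+\rho)_+/\tau\big)\,\one_{|x|<\rho}.
\]
Direct integration gives $\|U\|_2=1$, $\ell:=\|U\|_1=1+(2-\pi/2)\tau$, and $J*U=\tau U+\ell-\tau$ on $(-\rho,\rho)$. So $U'$ is an eigenfunction with eigenvalue $2-\tau$. It is not orthogonal to $U_\rho'$: both are odd and nonpositive on $(0,\rho)$, $U'<0$ on $(1-\rho,\rho)$, and $U_\rho'$ does not vanish identically there. Hence $\lambda_2(\rho)=2-\tau$ and $U_\rho=U/\ell$. With $m=\ell^{-2}$, and using Remark \ref{flat} for $m\ge1$, we find
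\[
\Phi_2^J(m)=4-\frac2m+\frac4{4-\pi}\big(m^{-1/2}-1\big)_+^2\qquad\text{for }m\ge\frac{\pi^2}{16}.
\]
\end{remark}

\section{Applications}\label{s4}

In this section the generators are bounded on $L^1\cap L^p$. Solutions are therefore $C^1$ in time with values in that space, and are never zero if $u_0\ne0$. The evolutions preserve positivity and mass, so $\|u(t)\|_1\le\|u_0\|_1$.

\subsection{The convolution equation}

\begin{proof}[Proof of Theorem \ref{decay}]
We have $m_p(u(t))\ge\mu(t)$ and $\mu^{p-1}=\|u\|_p^p/\|u_0\|_1^p$. The identity $\frac d{dt}\|u\|_p^p=-\D_p^J(u)$ then gives
\[
(p-1)\mu'\le-\mu\,\Phi_p^J(\mu).
\]
Separating variables proves the first claim. It also shows that $\mu(t)\to0$, because $\Phi_p^J$ is positive and nondecreasing. Finally,
\[
(\mu^{-2/N})'\ge\frac2{N(p-1)}\,\frac{\Phi_p^J(\mu)}{\mu^{2/N}},
\]
and by Theorem \ref{C} the right-hand side tends to $8(\det A)^{1/N}G_{N,p}/(Np)$.
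\end{proof}

\subsection{Mass-conserving equations with general kernels}\label{general}

Let $K\ge0$ be measurable, with $\int K(x,y)\,dy$ and $\sigma(x):=\int K(y,x)\,dy$ bounded in $x$, and consider
\begin{equation}\label{eqK}
\partial_tu(t,x)=\int K(x,y)u(t,y)\,dy-\sigma(x)u(t,x).
\end{equation}
The next statement extends \cite[Theorem 1.5]{CM} to all $p>1$ and to kernels which may vanish near the diagonal. We use the same relative entropy argument as in that paper.

\begin{theorem}\label{thmK}
Suppose that \eqref{eqK} has an equilibrium with $1/b\le u_\infty\le b$, and that $K(x,y)\ge J(x-y)$ for an even $J$ satisfying Hypothesis \ref{H}. If $1<p<\infty$ and $u_0\in L^1\cap L^p$, then
\[
\|u(t)\|_p^p\le C(1+t)^{-N(p-1)/2}\qquad\text{for all }t\ge0,
\]
where $C$ depends only on $N$, $J$, $b$, $p$, $\|u_0\|_1$ and $\|u_0\|_p$.
\end{theorem}

\begin{proof}
Assume that $u_0\neq0$. Let $f=u/u_\infty$, $k(x,y)=K(x,y)u_\infty(y)$ and $X=\int|f|^pu_\infty$. Both marginals of $k$ equal $\sigma u_\infty$. Hence $u_\infty\partial_tf=\int k(x,y)(f(y)-f(x))\,dy$, and
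\[
X'=-\iint k(x,y)\Big[|f(y)|^p-|f(x)|^p-p\,\phi(f(x))\big(f(y)-f(x)\big)\Big]dx\,dy .
\]
The bracket is nonnegative by convexity. Using $k(x,y)\ge J(x-y)/b$ and symmetrising, we get $X'\le-\D_p^J(f)/b$.

Now $\|f\|_p^p\ge X/b$ and $\|f\|_1\le b\|u_0\|_1$. Therefore $\mu:=\big(X/(b^{p+1}\|u_0\|_1^p)\big)^{1/(p-1)}$ satisfies $\mu\le m_p(f)$, and Theorem \ref{A} gives
\[
(p-1)\mu'\le-b^{-2}\mu\,\Psi_p^J(\mu).
\]
The function $\Psi_p^J$ is positive and concave in the variable $m^{2/N}$, so $\Psi_p^J(m)\ge cm^{2/N}$ for $m\le\mu(0)$. It follows that $\mu(t)\le C(1+t)^{-N/2}$. We conclude by using $b^{1-p}X\le\|u\|_p^p\le b^{p-1}X$.
\end{proof}

\subsection{The dispersal equation in any dimension}

At large scales \eqref{disp} resembles $\partial_tu=\Delta(g^2u)$, which has the equilibrium $g^{-2}$. This suggests estimating the local averages of $g^2u$.

\begin{proof}[Proof of Theorem \ref{thmdisp}]
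A linear change of variables preserves the form of the equation, so we may assume that $\frac12\int z\otimes z\,J$ is the identity. The kernel $K(x,y)=g(y)^{-N}J((x-y)/g(y))$ satisfies $\int K(x,y)\,dx=1$ and
\begin{equation}\label{Kb}
c_0\one_{|x-y|<r_0}\le K(x,y)\le C_0\one_{|x-y|<R_0}.
\end{equation}
Here and below, named constants are positive and depend only on $N$, $J$ and $M$. By Theorem \ref{thmK}, it is enough to construct the equilibrium.

\smallskip\noindent\textbf{Step 1: periodic $g$.}
On the corresponding torus, the operator $u\mapsto\int K(\cdot,y)u(y)\,dy$ maps probability densities to uniformly bounded probability densities. A weak $L^2$ limit of Ces\`aro averages of an orbit is a fixed point. We thus have a bounded periodic equilibrium $u\ge0$, which we normalise so that $g^2u$ has mean one. We now prove bounds for $u$ that do not depend on the period.

Fix a radial function $0\le\zeta\in C_c^\infty(B_2)$ with integral one which is positive on $\overline{B_1}$. Set $\zeta_L=L^{-N}\zeta(\cdot/L)$ and $w_L=\zeta_L*(g^2u)$. By periodicity, $w_L\to1$ pointwise as $L\to\infty$. Since $\zeta_1-\zeta_2$ is radial with integral zero, there is $F\in C_c^\infty(B_4)$ with $\Delta F=\zeta_1-\zeta_2$.

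For $x\in\R^N$ and $L\ge R_0$, test the stationary equation with $f(y)=L^{2-N}F((y-x)/L)$:
\[
\int u(y)\int J(z)\big[f(y+g(y)z)-f(y)\big]\,dz\,dy=0 .
\]
By Taylor's formula and the moment conditions on $J$, the inner integral equals
\[
g(y)^2\Delta f(y)=g(y)^2(\zeta_L-\zeta_{2L})(y-x)
\]
up to an error which is bounded by $CL^{-N-1}$ and vanishes for $|y-x|\ge5L$. Hence
\[
|w_L(x)-w_{2L}(x)|\le CL^{-N-1}\int_{|y-x|<5L}u(y)\,dy\le\frac{C_1}L\,w_{5L}(x).
\]
Let $L_0=\max\{R_0,8C_1\}$ and $S=\sup_{L\ge L_0}\|w_L\|_\infty$, which is finite because $u$ is bounded. Summing over the scales $L,2L,4L,\dots$ gives
\[
|w_L(x)-1|\le\frac{2C_1S}L\le\frac S4\qquad\text{for }L\ge L_0 .
\]
Therefore $S\le4/3$, and $2/3\le w_{L_0}\le4/3$ everywhere.

The stationary equation turns these into pointwise bounds. The upper bound in \eqref{Kb} gives $u\le C_0\one_{B_{R_0}}*u\le Cw_{L_0}$. Iterating the lower bound $n$ times, with $nr_0>2L_0$, gives
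\[
u\ge(c_0\one_{B_{r_0}})^{*n}*u\ge c\,\one_{B_{2L_0}}*u\ge c'w_{L_0}.
\]
Thus $1/b\le u\le b$ with $b=b(N,J,M)$.

\smallskip\noindent\textbf{Step 2: general $g$.}
Let $g_n$ be the periodic extension of $g|_{[-n,n)^N}$, and let $u_n$ be the equilibrium given by Step 1. A subsequence converges weakly-$*$ in $L^\infty$ to some $u_\infty$ with $1/b\le u_\infty\le b$. By \eqref{Kb}, for $x$ in a bounded set and $n$ large we have $u_n(x)=\int K(x,y)u_n(y)\,dy$ with the original kernel $K$. The right-hand side converges pointwise and boundedly to $\int K(x,y)u_\infty(y)\,dy$. Hence $u_\infty$ is an equilibrium of \eqref{disp}.
\end{proof}

\end{document}
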